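\documentclass[peerreview]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sorting Permutations with $3n/4+o(n)$ Prefix Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prefix transposition moves a block of consecutive entries of a permutation to the front. Dias and Meidanis conjectured in 2002 that sorting a permutation of length $n\ge4$ takes $n-\lfloor n/4\rfloor$ such moves in the worst case. The best known upper bounds have the form $n-\Theta(\log n)$. In this work, we prove the conjecture asymptotically: the worst case is $3n/4+o(n)$. We first show that the reverse permutation needs exactly $n-\lfloor n/4\rfloor$ moves, which gives the conjectured lower bound for every $n\ge 4$. Next, we encode permutations by their successor maps and prove that, under a sparsity condition, the prefix transposition distance is half the Hamming distance between the encodings, up to $o(n)$. We then sort an arbitrary permutation by passing through random intermediate permutations that satisfy this condition. Finally, we obtain an asymptotic approximation ratio of $3/2+\eps$, and we show that almost all permutations are at distance $n/2+o(n)$ from the identity, with either prefix or unrestricted transpositions.
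\end{abstract}

\section{Introduction}
Sorting a permutation by operations on blocks is a classical problem, with applications to interconnection networks and genome rearrangements~\cite{fertin}. Gates and Papadimitriou~\cite{gates} studied prefix reversals. Bafna and Pevzner~\cite{bafna} studied transpositions, which exchange two adjacent blocks. In coding theory, the transposition distance is known as the generalized Kendall-$\tau$ distance~\cite{chee}.

Dias and Meidanis~\cite{dias} introduced \emph{prefix transpositions}, in which the first of the two blocks starts the permutation. Let $D(n)$ be the number of prefix transpositions needed to sort the worst permutation of length $n$. They proved that $n/2\le D(n)\le n-1$, gave a $2$-approximation algorithm, and conjectured that
\begin{equation}\label{eq:conj}
D(n)=n-\lfloor n/4\rfloor\qquad(n\ge4).
\end{equation}
The reverse permutation can be sorted with this many moves~\cite{dias,fortuna}. Chitturi and Sudborough~\cite{cs} raised the lower bound to about $2n/3$, and Labarre~\cite{labarre} raised it to $\lfloor 3n/4\rfloor$. Progress on the upper bound has been slower. It was lowered to $n-\log_{9/2}n$ in~\cite{cs} and to $n-\log_{7/2}n$ in~\cite{chitturi}, and later work such as~\cite{nair} reduced the base of the logarithm further. To our knowledge, no bound $D(n)\le cn$ with $c<1$ has been proved, and no approximation ratio below $2$ is known.

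Our starting point is the mapping used by Wang, Nguyen, Chee and Vu~\cite{wang} to construct permutation codes. It sends each symbol to the symbol that follows it. A transposition changes only three values of this successor map, so they could obtain codes for block errors from codes in the Hamming metric. Closely related encodings underlie the cycle graph of~\cite{bafna} and the lower bounds of~\cite{labarre}, and the factorization in Proposition~\ref{prop:swap} below is the one used in~\cite{labarre}. These comparisons bound the number of moves from below. We need a comparison in the opposite direction, with the sharp constant.

Our main result is that $D(n)=3n/4+o(n)$. The main tool is a theorem stating that one prefix transposition can repair two values of the successor map on average, provided that the initial and target maps together form a sparse graph. A given permutation need not satisfy this condition. We therefore route it through a bounded number of intermediate maps, which contain about $n/2$ random values in total. There are then about $3n/2$ values to change, at half a move each. We also determine the exact distance of the reverse permutation, which proves the lower bound in~\eqref{eq:conj}. The upper bound in~\eqref{eq:conj} is proved only up to the term $o(n)$.

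The paper is organized as follows. Section~\ref{sec:prelim} introduces the successor map. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:relation} relates the prefix transposition distance to the Hamming distance. Section~\ref{sec:sort} gives the sorting procedure. Section~\ref{sec:app} treats random permutations and approximation, and Section~\ref{sec:concl} lists the remaining questions.

\section{Notation and Preliminaries}\label{sec:prelim}
Let $[n]=\{1,\dots,n\}$, and let $\cS_n$ be the set of permutations of $[n]$, written as sequences. Put $\id=(1,\dots,n)$ and $R_n=(n,\dots,1)$. Throughout, $N=n+1$ and $X=\{0,1,\dots,n\}$, with addition modulo $N$. We identify a permutation $M$ of $X$ with its set of \emph{arcs} $x\to M(x)$, where $x$ is the \emph{tail} and $M(x)$ is the \emph{head}. The Hamming distance $d_H(M,M')$ counts the $x$ with $M(x)\ne M'(x)$. Logarithms are binary.

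\subsection{Basic Definitions}
\begin{definition}
A \emph{prefix transposition}, or \emph{move}, replaces a concatenation $ABC$ by $BAC$, where $A$ and $B$ are nonempty. The least number of moves that turn $\pi$ into $\sigma$ is denoted by $d_P(\pi,\sigma)$, and $D(n)=\max_{\pi\in\cS_n}d_P(\pi,\id)$. The distance $d_{\bar K}\le d_P$ is defined in the same way, allowing any two adjacent blocks to be exchanged.
\end{definition}

\begin{definition}[\cite{wang}]
The \emph{successor map} of $\pi\in\cS_n$ is the cycle
\[
f_\pi:\quad 0\to\pi_1\to\pi_2\to\dots\to\pi_n\to0 .
\]
We write $G=f_{\id}$, so that $G(x)=x+1$.
\end{definition}

Every single cycle on $X$ is the successor map of exactly one $\pi$. For a permutation $f$ of $X$ and $x\in[n]$, the \emph{swap at $x$} exchanges the values $f(0)$ and $f(x)$.

\begin{proposition}\label{prop:swap}
Let $x,y\in[n]$ be distinct. A swap at $x$ followed by a swap at $y$ turns $f_\pi$ into a single cycle if and only if $y$ precedes $x$ in $\pi$. In that case, write $\pi=ABC$ with $A$ ending in $y$ and $B$ ending in $x$. The first swap splits off the cycle $AB$, and the final result is $f_{BAC}$.
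\end{proposition}
\begin{IEEEproof}
The first swap closes the prefix ending in $x$ into a cycle. If $y$ lies in that prefix, the second swap gives $0\to B\to A\to C\to0$. Otherwise it splits off a third cycle.
\end{IEEEproof}

\begin{example}
For $\pi=(4,1,5,2,3)$, the values $f_\pi(0),\dots,f_\pi(5)$ are $4,5,3,0,1,2$. Swaps at $5$ and then at $1$ give $5,2,3,0,1,4$, which is the successor map of $(5,4,1,2,3)$.
\end{example}

\subsection{Basic Bounds}
\begin{lemma}\label{lem:basic}
For $\pi,\sigma\in\cS_n$ we have $\frac12(d_H(f_\pi,f_\sigma)-1)\le d_P(\pi,\sigma)\le d_H(f_\pi,f_\sigma)$.
\end{lemma}
\begin{IEEEproof}
A move changes the successor map only at $0$ and at two other points. For the upper bound, note that $b$ blocks can be put in any order with at most $b-1$ moves, by bringing all but the last to the front in reverse order. Cutting $\pi$ after each $x$ with $f_\pi(x)\ne f_\sigma(x)$ leaves at most $d_H(f_\pi,f_\sigma)+1$ blocks, and each is a block of $\sigma$.
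\end{IEEEproof}

A permutation $M$ of $X$ with $c$ cycles differs from some $f_\pi$ in at most $c$ values. We call such a $\pi$ a \emph{representative} of $M$. If $M$ and $M'$ have $o(n)$ cycles, then $d_P(M,M')$ denotes the distance between their representatives. By Lemma~\ref{lem:basic}, it is well defined up to $o(n)$.

\begin{lemma}[\cite{dias,fortuna}]\label{lem:known}
For $n\ge4$ we have $d_P(R_n,\id)\le n-\lfloor n/4\rfloor$.
\end{lemma}

\section{Improved Lower Bound}\label{sec:lower}
In this section, we show that Lemma~\ref{lem:known} is tight.

\begin{theorem}\label{thm:reverse}
For $n\ge4$ we have $d_P(R_n,\id)=n-\lfloor n/4\rfloor$. In particular, $D(n)\ge n-\lfloor n/4\rfloor$.
\end{theorem}

The proof exploits runs of consecutive decreasing values, as do the bounds in~\cite{cs} and the lower bounds for burnt pancakes~\cite{gates,cibulka}.

Fix a sequence of $d$ moves that sorts $R_n$, and view it as swaps at times $1,\dots,2d$. We only count arcs with a nonzero tail. A swap at $x$ removes the arc leaving $x$ and creates an arc from $x$ to the current value of $f(0)$. Initially $f(x)=x-1$ and finally $f(x)=x+1$, so every $x\in[n]$ is swapped at least once.

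Call an arc \emph{temporary} if one swap creates it and a later swap removes it. With multiplicity, there are exactly $2d-n$ temporary arcs. Let $j(x)$ count the temporary arcs having $x$ as tail or head, and call $x\in[n]$ \emph{clean} if $j(x)=0$. Proposition~\ref{prop:swap} gives the following fact.
\begin{itemize}
\item[$(*)$] If a swap creates $u\to v$ while $v\to u$ is present, where $u,v\in[n]$, then it is the first swap of a move $(v,u,\dots)\mapsto(u,v,\dots)$ that exchanges the first two entries.
\end{itemize}

\begin{claim}\label{cl:clean}
If $x$ is clean, then $2\le x\le n-1$, and two consecutive moves act as
\[
(x+1,x,x-1,\dots)\mapsto(x,x\pm1,x\mp1,\dots)\mapsto(x-1,x,x+1,\dots),
\]
leaving all other entries in place.
\end{claim}
\begin{IEEEproof}
The element $x$ is swapped exactly once, say at time $p$. Suppose $x=n$. The first swap creates an arc into $n$, which must be $n-1\to n$. By $(*)$, the first move creates the temporary arc $n\to n-2$, a contradiction.

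So $x<n$. Let $q$ be the time at which the initial arc $x+1\to x$ is removed. At that moment $f(0)$ becomes $x$. Suppose $x=1$. Then $q=2d$, as otherwise the next swap creates a temporary arc into $1$. Thus $p<q$, and by $(*)$ the last move starts from $(2,1,3,\dots)$. Its arc $1\to3$ is temporary, again a contradiction.

So $2\le x\le n-1$, and the swap at time $q+1$ creates $x-1\to x$. Note that $p\notin\{q,q+1\}$.

\textbf{Case 1: $p<q$.} By $(*)$, the swaps at times $p$ and $q=p+1$ form the move $(x+1,x,x-1,\dots)\mapsto(x,x+1,x-1,\dots)$. The next move has its first swap at $x-1$. Its second swap is not at $x$, so it is at $x+1$.

\textbf{Case 2: $p>q+1$.} By $(*)$, the swaps at times $q+1$ and $p=q+2$ form the move $(x,x-1,x+1,\dots)\mapsto(x-1,x,x+1,\dots)$. The previous move $ABC\mapsto BAC$ has its second swap at $x+1$, so $BA=(x,x-1,x+1)$. Its first swap is not at $x$, so $B=(x,x-1)$.
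\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:reverse}]
Let $x$ be clean. The middle permutation in Claim~\ref{cl:clean} has a temporary arc between $x-1$ and $x+1$. Let $z\in X$ be the successor of the third entry. The two moves remove $x-1\to z$ and create $x+1\to z$. The former is temporary unless $z=x-2$, and the latter is temporary unless $z=x+2$. These values differ because $N\ge5$. Hence $x-1$ and $x+1$ are not clean, and $j(x-1)+j(x+1)\ge3$.

Next, suppose that $x$ and $x+2$ are both clean. The arcs $x+2\to x+1$ and $x+1\to x$ never return once removed. The first is present when the two moves of $x+2$ begin, and absent when those of $x$ begin, so the moves of $x+2$ begin earlier. The moves of $x$ start from a permutation beginning with $x+1$, so they cannot begin between the two moves of $x+2$. After those two moves, however, $x+1\to x$ is absent. This is a contradiction.

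Thus the triples $\{x-1,x,x+1\}$ with $x$ clean are disjoint. Each contributes at least $3$ to $\sum j$, and every other element of $[n]$ contributes at least $1$. Therefore $2(2d-n)\ge n$, and $d\ge\lceil3n/4\rceil=n-\lfloor n/4\rfloor$. Lemma~\ref{lem:known} gives equality.
\end{IEEEproof}

\section{Relationship with the Hamming Distance}\label{sec:relation}
In this section, we give a condition under which the lower bound in Lemma~\ref{lem:basic} is asymptotically exact. In statements about subgraphs, trees and trails, directions of arcs are ignored. Loops and pairs of parallel edges count as cycles.

\begin{definition}
A multigraph on $X$ is \emph{$C$-thin} if every subgraph with $s\ge1$ vertices has at most
\[
s+\frac{Cs}{\log(2N/s)}+4\log N
\]
edges.
\end{definition}

\begin{theorem}\label{thm:hamming}
Fix $C$. Let $M,M'$ be permutations of $X$ with $o(n)$ cycles such that $M\cup M'$ is $C$-thin. Suppose that $\gamma=(M')^{-1}M$ has $o(n)$ cycles of length at least two. Then
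\[
d_P(M,M')=\tfrac12d_H(M,M')+o(n).
\]
\end{theorem}

If $f(x)=M(x)$, then a swap at $x$ followed by a swap at $\gamma(x)$ gives $\gamma(x)$ its correct head $M'(\gamma(x))$. So we would like to swap along the cycles of $\gamma$. The difficulty is that each pair of swaps must satisfy the order condition of Proposition~\ref{prop:swap}, while every move changes the order. The next lemma arranges many swaps so that the relevant order is periodic.

\begin{lemma}\label{lem:batch}
Let $m\ge3$, and let $(x_{a,i})$ be a $2m\times k$ array of distinct entries of $\pi\in\cS_n$. Suppose that the columns lie in pairwise disjoint intervals of $\pi$, and that within each column the position of $x_{a,i}$ is monotone in $a$. Let $w$ be the sequence obtained by listing the rows in the order $1,2m,2,2m-1,\dots,m,m+1$.

Then, after $O(k)$ preparatory moves, the swaps at the terms of $w$ can be performed in order, two per move, except for $4k$ terms at the beginning and end of $w$.
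\end{lemma}
\begin{IEEEproof}
Split each column into two \emph{decks}, formed by its entries with $a\le m$ and with $a>m$. A deck is \emph{opening} if $w$ visits it from left to right in $\pi$, and \emph{closing} otherwise. Each column has one deck of each kind.

The sequence $w$ visits the $2k$ decks periodically. Write a left bracket for an opening deck and a right bracket for a closing deck. A word with equally many left and right brackets has a balanced cyclic shift. So, after dropping fewer than $2k$ initial terms, each period is a balanced word. We perform $m-2$ such periods, which leaves an unused entry in every deck.

A matched pair of brackets gives a \emph{pair} consisting of an opening deck $H$ and a closing deck $T$. With $O(k)$ moves, arrange the decks as follows. Each $T$ comes immediately before its $H$, and the pairs appear in the order in which their brackets close. Thus every pair, together with the pairs nested inside it, occupies an interval of decks, in which it comes last.

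Let $U$ be the set of terms of $w$ that have been neither used nor initially dropped. Let $\bar f$ send each point of $U\cup\{0\}$ to the next point of this set on its cycle of $f$. A swap at $x\in U$ acts on $\bar f$ as the same swap, followed by deletion of $x$. The unused entries of a deck remain consecutive under $\bar f$, so $\bar f$ is described by a permutation of the decks and $0$.

Consider a pair whose unused entries read $\dots,t_2,t_1,h_1,h_2,\dots$. After the swap at $h_1$ and the deletion of $h_1$, we have $\bar f(0)=h_2$, and $t_1$ is followed by the former $\bar f(0)$. On the decks, this is the swap at $T$. The later swap at $t_1$ also acts on the decks as the swap at $T$.

Swaps are involutions, so we obtain the following by induction. When the unclosed brackets belong to the nested pairs $(T_1,H_1),\dots,(T_r,H_r)$, the permutation of the decks is the initial one followed by swaps at $T_1,\dots,T_r$. In particular, each $T$ is still followed by its $H$ when its bracket opens, as assumed above.

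We show that this permutation is a single cycle when $r$ is even. This is clear for $r=0$. Suppose it holds for $r-2$. The swaps at $T_1,\dots,T_{r-2}$ change no arc inside the interval of the pair $(T_{r-1},H_{r-1})$. Hence $T_r$ still precedes $T_{r-1}$, and Proposition~\ref{prop:swap} applies.

Finally, every cycle of $f$ meets $U\cup\{0\}$ at all times. Indeed, a cycle produced by a swap at $x$ contains $0$ or $x$, and the cycle of $x$ contains the unused entry before $x$, which is $t_1$ or $t_2$ above. So $f$ is a single cycle after every even number of swaps. By Proposition~\ref{prop:swap}, the swaps pair up into moves.
\end{IEEEproof}

\begin{example}
Let $k=2$, with both columns increasing. One period visits opening decks $H_1,H_2$ and then closing decks $T_2,T_1$, named so that equal indices are matched. Its two moves act on the decks as
\[
T_2H_2T_1H_1\mapsto H_2T_1T_2H_1\mapsto T_2H_2T_1H_1 .
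\]
\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hamming}]
The lower bound follows from Lemma~\ref{lem:basic}. For the upper bound, fix $\eps\in(0,1)$. Choose $k$ large in terms of $\eps$, put $m=k^2$, and choose $R$ large in terms of $k$ and $C$.

Cut the nontrivial cycles of $\gamma$ into disjoint \emph{rows} $(x,\gamma(x),\dots,\gamma^{k-1}(x))$ that avoid $0$. The rows cover all but $o(n)$ of the points moved by $\gamma$. Start from a representative of $M$, and let $f$ be the current successor map.

An arc of $f$ with a nonzero tail is \emph{regular} if it is an untouched arc of $M$, or an arc of $M'$ created by consecutive swaps at $x$ and $\gamma(x)$ as described above. Otherwise it is \emph{foreign}. A row is \emph{live} if it has not been used and none of its entries is the tail of a foreign arc. We keep a counter $y$, initially $2n/k$, such that there are always at most $y-n/k$ foreign arcs.

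Divide the current permutation into $R$ nonempty intervals of at most $\lceil n/R\rceil$ entries, called \emph{windows}. Ignore the at most $R$ live rows that contain the last entry of a window. The \emph{defect} of any other live row is $k$ minus the number of windows it meets.

\begin{claim}\label{cl:defect}
The sum of the defects is at most $y$.
\end{claim}

To see this, take a window $W$ containing $u_W$ foreign arcs. Its regular arcs form a subgraph of $M\cup M'$ with $|W|$ vertices and $|W|-1-u_W$ edges. For each row under consideration with $r\ge1$ entries in $W$, add its $k$ arcs $x\to M(x)$ and the $k-1$ arcs $\gamma(x)\to M(x)$ of $M'$ between them. This adds $2k-1-r$ new edges and at most $2(k-r)$ new vertices. Hence the number of edges minus the number of vertices grows by at least $r-1$.

The resulting graph has at most $3k\lceil n/R\rceil$ vertices. Thinness gives
\[
\sum_{\text{rows meeting }W}(r-1)\le1+u_W+\frac{3Ck\lceil n/R\rceil}{\log(R/2k)}+4\log N .
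\]
Summing over the windows proves the claim, once $R$ and then $n$ are large.

Suppose that at least $\eps n/k+R$ rows are live, and put $\Delta=2ky/(\eps n)\ge4$. By Claim~\ref{cl:defect}, at least $\eps n/(2k)$ rows have defect at most $\Delta$. A fraction at least $R^{-k}$ of them visit the same sequence of windows. In these rows, keep one column for each window visited, and skip the others.

Every sequence of $r^2$ distinct numbers has a monotone subsequence of length $r$~\cite{es}. Applying this once per kept column, we find $2m$ rows that satisfy the hypothesis of Lemma~\ref{lem:batch}. Perform the moves of that lemma, and declare these rows used. We call this a \emph{batch}.

The preparatory moves change $O(k)$ arcs. Apart from $O(k)$ exceptions caused by these changes and by the omitted terms, a swap creates a foreign arc only if it is the first in its row or follows a skipped entry. So both the number of new foreign arcs and the number of entries left unswapped are at most
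\[
O(k)+2m(1+\Delta)\le5m\Delta .
\]
Increase $y$ by $5m\Delta$, choose new windows, and repeat. Each batch multiplies $y$ by $1+10mk/(\eps n)$, and there are at most $n/(2mk)$ batches. Thus, for large $k$, we always have
\[
y\le(2n/k)\,e^{5/\eps}\le\eps n .
\]

When the process stops, we have made at most $\frac12d_H(M,M')+O(n/m)$ moves. Every $x\neq0$ with $f(x)\ne M'(x)$ is of one of the following kinds:
\begin{itemize}
\item a tail of a foreign arc, or an unswapped entry of a used row (at most $2y$ points);
\item a point moved by $\gamma$ that lies in no row ($o(n)$ points);
\item an entry of a live row (at most $\eps n+Rk$ points);
\item an entry of an unused row spoiled by an initial foreign arc or by a preparatory move ($o(n)+O(kn/m)$ points).
\end{itemize}
By Lemma~\ref{lem:basic}, another $O(\eps n)$ moves reach a representative of $M'$. Since $\eps$ is arbitrary, the theorem follows.
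\end{IEEEproof}

Random arcs supply the hypotheses of Theorem~\ref{thm:hamming}. The following lemma is a standard first-moment estimate, proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
Fix $K\ge1$, and let $\Gamma$ be a multigraph on $X$ of maximum degree at most $4$. Let $J$ be a random set of labelled arcs, with at most $K$ possible labels for each ordered pair. Suppose that $\Pr[A\subseteq J]\le(K/N)^{|A|}$ for every set $A$ of labelled arcs. Then there is $C=C(K)$ such that, with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] $F\cup J$ is $C$-thin for every $F\subseteq\Gamma$ with at most one cycle;
\item[(b)] at most $\sqrt N$ cycles of $\Gamma\cup J$ have length at most $\log\log N$ and contain an arc of $J$;
\item[(c)] every family of edge-disjoint closed trails in $\Gamma\cup J$, each containing an arc of $J$, has $o(n)$ members.
\end{enumerate}
\end{lemma}

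\section{Sorting with $3n/4+o(n)$ Moves}\label{sec:sort}
We now prove our main result.

\begin{theorem}\label{thm:main}
$D(n)=\frac34n+o(n)$.
\end{theorem}

Fix $\pi\in\cS_n$. We first plan a sequence of intermediate maps from $f_\pi$ to $G$, and then use Theorem~\ref{thm:hamming} to travel along it. The plan removes the incorrect arcs of $f_\pi$ in pairs and introduces one random arc per pair.

\subsection{States and Rounds}
A \emph{state} is a permutation $M$ of $X$ whose arcs are marked \emph{old}, \emph{final} or \emph{random}. The initial state is $f_\pi$. Its arcs in $G$ are final, and its other arcs are old. An arc of $G$ that is not a final arc of $M$ is \emph{pending}. A random arc keeps its mark even if it is parallel to another arc.

Every element of $X$ has two \emph{ends}, one where arcs enter and one where they leave. An end is \emph{bound} if it lies on an old arc of $M$, and \emph{free} if it lies on a random arc of $M$. Each bound or free end lies on exactly one pending arc, whose other end is its \emph{partner}. The nonfinal arcs of $M$ and the pending arcs therefore form alternating cycles on these ends.

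A \emph{chain} is a path in these cycles that begins and ends with an arc of $M$. Equivalently, it consists of distinct nonfinal arcs $x_i\to M(x_i)$, $1\le i\le r$, with $M(x_i)=x_{i+1}+1$ for $i<r$. A \emph{round} takes disjoint chains and does the following:
\begin{enumerate}
\item It removes their arcs from $M$ and inserts their pending arcs $x_{i+1}\to M(x_i)$ as final arcs.
\item It joins the tails $x_1$ to the heads $M(x_r)$ by a uniformly random bijection, and marks these arcs random.
\end{enumerate}
A \emph{cut} is a chain consisting of one old arc. A \emph{link} is a path of pending and random arcs that joins two bound ends. With the old arcs at these ends, provided that they are distinct, a link forms a chain.

A \emph{fragment} is a component of $M$ after its random arcs are deleted. Its \emph{weight} is its number of old arcs. From the first round on, all fragments will be directed paths. The \emph{arms} of a pending arc $x\to x+1$ are the part of the fragment of $x$ up to $x$, and the part of the fragment of $x+1$ from $x+1$ on. The arc \emph{touches} these fragments. It is \emph{internal} if they coincide, and \emph{external} otherwise.

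\begin{definition}
A pending arc $x\to x+1$ is \emph{blocked} if $x+1$ precedes $x$ in the same fragment. It is \emph{good} if it is not blocked and one of its arms has weight at most $1$. A link is good if all its pending arcs are good.
\end{definition}

An internal arc that is not blocked has two bound ends. So a good link is either a single internal arc or has only external pending arcs. We call the link internal or external accordingly.

We allow two kinds of rounds. A \emph{cut round} uses only cuts. A \emph{link round} uses good links, all internal or all external, such that no fragment is touched by two of their pending arcs. In a link round, each new final arc joins two disjoint arms, so the fragments remain paths.

All rounds will have at least $\rho n$ chains, for a constant $\rho>0$. Hence there are at most $2/\rho$ rounds. Let $J$ be the set of all random arcs ever created, labelled by their rounds. A random bijection on $\mu$ points contains $h$ given pairs with probability at most $(e/\mu)^h$. So, however the rounds are chosen from the past, Lemma~\ref{lem:random} applies with $\Gamma=f_\pi\cup G$ and $K=6/\rho$.

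\begin{lemma}\label{lem:plan}
For every $\eps\in(0,1/2)$ there are $\rho>0$ and a rule for choosing rounds with the following property. If $f_\pi$ has at least $\eps n$ old arcs, then with probability $1-o(1)$ the rule removes them all, with at most $5\eps n$ cuts in total. It uses only cut rounds and link rounds, each with at least $\rho n$ chains, and starts with a cut round.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:plan}]
Theorem~\ref{thm:reverse} gives the lower bound. If $f_\pi$ has fewer than $\eps n$ old arcs, Lemma~\ref{lem:basic} gives the upper bound. Otherwise, fix an outcome $M_0=f_\pi,M_1,\dots,M_L$ for which the conclusions of Lemmas~\ref{lem:random} and~\ref{lem:plan} hold, and put $M_{L+1}=G$.

For $1\le t\le L$, every cycle of $M_t$ contains a random arc. Each nontrivial cycle of $M_{t+1}^{-1}M_t$, for $0\le t\le L$, gives an alternating closed trail through a random arc. By Lemma~\ref{lem:random}(c), there are $o(n)$ cycles of each kind.

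Let $h_t$ count the marked arcs of $M_t$ that are removed in passing to $M_{t+1}$. We claim that
\begin{equation}\label{eq:step}
d_P(M_t,M_{t+1})\le h_t/2+o(n).
\end{equation}
For a cut round or an external link round, the nonrandom arcs of $M_t\cup M_{t+1}$ form a forest, except in the first round, where they form the cycle $f_\pi$. For $t=L$ they form the cycle $G$. In these cases, Lemma~\ref{lem:random}(a) and Theorem~\ref{thm:hamming} give~\eqref{eq:step}.

In an internal link round, each chain has two tails $x_1,x_2$, with $x_2$ before $x_1$ in one fragment. All but $o(n)$ of these fragments are intervals of a representative of $M_t$, and each remains an interval until it is used. For such a fragment, the swaps at $x_1$ and $x_2$ form a move. Perform these moves in the order given by the cycles of $M_{t+1}^{-1}M_t$. The result differs from $M_{t+1}$ in $O(1)$ values per cycle and per omitted chain, in addition to the $o(n)$ initial differences. Lemma~\ref{lem:basic} gives~\eqref{eq:step} again.

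Every removed arc is old or random, and each chain creates one random arc. Each link removes two old arcs, so at most $N/2$ links are used. Therefore
\[
\sum_{t=0}^{L}h_t\le N+\frac N2+5\eps n .
\]
Since $L$ is bounded, $d_P(\pi,\id)\le\frac34n+\frac52\eps n+o(n)$, uniformly in $\pi$. Now let $\eps\to0$.
\end{IEEEproof}

\subsection{Counting Good Links}
It remains to prove Lemma~\ref{lem:plan}. Consider a state that has an old arc and whose fragments are paths. Read a fragment of weight $j$ from either side, and list its bound and free ends in order as
\[
a_0,b_0\mid a_1,b_1\mid\dots\mid a_j,b_j .
\]
The bars are the old arcs, and only $a_0$ and $b_j$ are free. The arm at $b_i$ has weight $i$, and the arm at $a_i$ has weight $j-i$. No pending arc joins $a_i$ to $b_i$, because $G$ is a single cycle. The blocked arcs are those joining $a_i$ to $b_{i'}$ with $i<i'$.

A bound end is \emph{special} if its arm has weight at most $1$. For $j\ge2$ the special ends are $b_0,b_1,a_{j-1},a_j$, and for $j=1$ they are $b_0,a_1$. A fragment of positive weight is \emph{tight} if all its special ends have free partners and both $a_0b_1$ and $a_{j-1}b_j$ are pending arcs.

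\begin{lemma}\label{lem:count}
If a state has $g$ good links, then at most $10g$ fragments of positive weight are not tight.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal F_1$ consist of the fragments with a special end whose partner is bound. Let $\mathcal F_2$ consist of the other fragments of positive weight that are not tight. Let $g_1$ count the good links without random arcs, and put $g_2=g-g_1$.

A blocked arc at a special end must be $a_0b_1$ or $a_{j-1}b_j$, and so has a free end. Hence every fragment in $\mathcal F_1$ is touched by a good link without random arcs, and $|\mathcal F_1|\le2g_1$.

Let $Q$ count the pending arcs with exactly one free end. Let $Z$ count the pending arcs that have a free end and are not good. Exactly $Q/2$ links contain a random arc, so $2g_2\ge Q-2Z$.

Give each pending arc with a free end a price, equal to $0$ if the arc is good and $2$ otherwise. Reduce the price by $1$ if the arc has a bound end that is not special. Charge the price to the free end, or split it equally if both ends are free. Define the \emph{surplus} of a fragment as the number of its special ends with free partners, minus the charges at its two free ends. The surpluses sum to $Q-2Z$.

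A free end is charged at most $2$. If it is charged $2$, its partner is special and the arc is blocked, so the arc is $a_0b_1$ or $a_{j-1}b_j$. In particular, a fragment in $\mathcal F_1$ has surplus at least $-4$. For the other fragments, there are three cases.
\begin{itemize}
\item If $j=0$, both pending arcs at its ends are good, so the surplus is nonnegative.
\item If $j=1$, only the arc $a_0b_1$ can cause a positive charge, and its price is $2$. The surplus is nonnegative, and is positive unless the fragment is tight.
\item If $j\ge2$, there are four special ends. Again the surplus is nonnegative, and is positive unless the fragment is tight.
\end{itemize}
Thus $2g_2\ge|\mathcal F_2|-4|\mathcal F_1|$, which gives $|\mathcal F_1|+|\mathcal F_2|\le10g_1+2g_2$.
\end{IEEEproof}

Tight fragments do occur, for example when the reverse permutation is cut into long pieces. We handle them with a cascade, in which each link used makes another link good.

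\subsection{Choosing the Rounds}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:plan}]
Put $\ell=\lceil1/\eps\rceil$ and $\delta=\eps/(2000\ell^2)$. Choose $\Lambda$ large in terms of these, then $\rho$ small, and put $\mu=\lceil\rho n\rceil$. If conclusion (b) of Lemma~\ref{lem:random} ever fails for the arcs created so far, we stop. This has probability $o(1)$.

The first round cuts $\mu$ arbitrary old arcs. While at least $\eps n$ old arcs remain, we perform a \emph{stage} as described below. A stage removes at most $(2\ell+1)\mu$ old arcs. Hence between $\mu$ and $\eps n$ old arcs are eventually left, and the last round cuts them all.

We use the following selection argument twice. Consider a tree built from copies of fragments, joined by copies of random arcs and external pending arcs. Assume that each copy of a fragment meets at most one pending arc, and that no arc is attached twice to the same copy of an end. Call the tree \emph{faithful} if its copies come from distinct fragments.

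If the tree is not faithful, take two closest vertices that copy the same element. The path between them maps to a cycle of $\Gamma\cup J$. This cycle contains a random arc, since a path without random arcs stays within one fragment or two distinct fragments.

Now suppose that we have at least $\delta n$ such trees, with sizes bounded in terms of $\ell$ and $\Lambda$, each rooted at a different end. The graph $M\cup G$ has bounded degree. By Lemma~\ref{lem:random}(b), only $o(n)$ of the trees are not faithful. Each tree shares a fragment with boundedly many others. So a greedy choice gives $\mu$ faithful trees, no two of which share a fragment.

\textbf{Case 1.} \emph{The fragments of weight greater than $2\ell$ have total weight at least $\delta n$.}

In such a fragment, cut the $(\ell+1)$st old arc, and repeat on the remainder while its weight exceeds $2\ell$. A fragment of weight $j>2\ell$ allows at least $j/(3\ell+1)$ such cuts. We perform the first $\mu$ of them in one round.

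\textbf{Case 2.} \emph{Case 1 does not apply, and there are at least $10\delta n$ good links.}

At most $3\delta n$ links touch a fragment of weight greater than $2\ell$, because a fragment of weight $j$ has $2j+2$ bound or free ends. At most $(4\ell+2)N/\Lambda$ further links touch a fragment with more than $\Lambda$ elements. At most $N/\Lambda$ links have more than $\Lambda$ pending arcs. Discard all of these. At least $\delta n$ of the remaining good links are of the same kind, internal or external.

For an external link, form a tree by attaching a copy of the relevant fragment at each end on the link. For an internal link, take its fragment alone. The selection argument gives a link round with $\mu$ links.

\textbf{Case 3.} \emph{Neither of the previous cases applies.}

At least $(\eps-\delta)n/(2\ell)$ fragments have positive weight. By Lemma~\ref{lem:count}, all but $100\delta n$ of them are tight. A \emph{front} $v$ is a tight fragment together with a choice of the side from which it is read, and $\bar v$ is the same fragment read from the other side. The \emph{key} of $v$ is the old arc $b_0a_1$. Its \emph{lock} is the pending arc $a_0b_1$, which is blocked until the key is removed.

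Starting at the end $b_0(u)$ of a front $u$, follow its link until the next end that belongs to a fragment of positive weight. Every intermediate end lies on a fragment of weight $0$. There are three possibilities.
\begin{itemize}
\item We reach a bound end. Then the link is good, so this happens for at most $20\delta n$ fronts.
\item We reach a free end of a fragment that is not tight. Each end is reached by at most two of these walks, so this happens for at most $400\delta n$ fronts.
\item We reach the end $a_0(v)$ of a front $v$.
\end{itemize}
In the last case we arrive by a random arc. Indeed, the partner of $a_0(v)$ is $b_1(v)$, which has an arm of weight $1$ and so is neither $b_0(u)$ nor an intermediate end. We call the path traversed the \emph{approach} to $v$, and set $\psi(v)=u$. The path can be recovered from either of its extreme ends, so $\psi$ is a well-defined injective partial map. It is undefined on at most $420\delta n$ fronts. All pending arcs of an approach are external and good.

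Each fragment is met by approaches at most four times. Thus at most $4N/\Lambda\le\delta n$ approaches meet fragments with more than $\Lambda$ elements in total, counted with multiplicity. Call a front \emph{usable} if it has an approach that is not among these.

Consider the fronts $v_0$ such that, with $v_{i+1}=\psi(v_i)$, both $v_i$ and $\bar v_i$ are usable for $0\le i<\ell$. By injectivity, their number is at least
\[
\frac{(\eps-\delta)n}{\ell}-200\delta n-2\ell\cdot421\delta n\ge\delta n .
\]
For each such $v_0$, form a tree from the fragments of $v_0,\dots,v_\ell$ and the approaches to $v_0,\dots,v_{\ell-1}$. Whenever $i<\ell$ and $v_i$ has weight $1$, also add the approach to $\bar v_i$ and the fragment of $\psi(\bar v_i)$. Attach a copy of its fragment to every intermediate end. Locks are not included in the tree. Select $\mu$ faithful trees with no fragment in common, and treat them in parallel.

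First cut the key of $v_0$. Then, for $i=0,\dots,\ell-1$, use the link through the lock of $v_i$. We check by induction that these are valid link rounds.

When step $i$ begins, the key of $v_i$ has just been removed. The part of its fragment containing $a_0(v_i)$ has weight $0$, even after any attachment made in the previous step. So the lock is now external and good. If $v_i$ had weight at least $2$, then $b_1(v_i)$ is bound, and the link consists of the lock and the approach to $v_i$. If $v_i$ had weight $1$, then $b_1(v_i)=a_0(\bar v_i)$, and the link also contains the approach to $\bar v_i$.

By faithfulness, earlier steps have not altered these approaches, and no fragment is touched by two pending arcs of the link. One extreme end of the link is $b_0(v_{i+1})$. Using the link therefore removes the key of $v_{i+1}$, which completes the induction.

\textbf{Number of cuts.} Let
\[
\Psi=\sum_{\text{fragments }F}\max\{\operatorname{weight}(F)-\ell,\,0\}.
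\]
Initially $\Psi\le N$. Removing an old arc never increases $\Psi$. Making a good arc final increases it by at most $1$, because one of the two arms has weight at most $1$. This happens at most $N$ times. Each cut in Case 1 decreases $\Psi$ by $\ell+1$, so there are at most $2N/\ell$ such cuts.

In Case 3, each cut is followed by links that remove $2\ell$ old arcs, so there are at most $N/(2\ell)$ such cuts. With the first and last rounds, the total is at most $\mu+\eps n+5N/(2\ell)\le5\eps n$.
\end{IEEEproof}

\section{Random Permutations and Approximation}\label{sec:app}
A random permutation needs no intermediate maps. This also determines its distance when all transpositions are allowed.

\begin{theorem}\label{thm:typical}
For uniformly random $\pi\in\cS_n$, with probability $1-o(1)$, both $d_P(\pi,\id)$ and $d_{\bar K}(\pi,\id)$ equal $n/2+o(n)$.
\end{theorem}
\begin{IEEEproof}
The map $f_\pi$ is a uniformly random cycle on $X$. It contains $h<N$ given arcs with probability at most $(N-1-h)!/(N-1)!$, and $N$ given arcs with probability at most $1/(N-1)!$. So Lemma~\ref{lem:random} applies with $J=f_\pi$, $\Gamma=G$ and $K=6$. With probability $1-o(1)$, the graph $f_\pi\cup G$ is thin and $G^{-1}f_\pi$ has $c=o(n)$ cycles. Theorem~\ref{thm:hamming} then gives $d_P(\pi,\id)\le n/2+o(n)$.

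Conversely, a transposition multiplies $f_\pi$ by a $3$-cycle, and so changes $c$ by at most $2$. This gives the bound $d_{\bar K}(\pi,\id)\ge(N-c)/2$ of~\cite{bafna}.
\end{IEEEproof}

\begin{corollary}
For every fixed $\eps>0$, a randomized polynomial-time algorithm sorts any $\pi$ and, with probability at least $1/2$, uses at most $(3/2+\eps)\,d_P(\pi,\id)+O_\eps(1)$ prefix transpositions.
\end{corollary}
\begin{IEEEproof}
Let $b$ count the $x\in[n]$ with $f_\pi(x)\ne G(x)$. Each move changes two values on $[n]$, so $d_P(\pi,\id)\ge b/2$. Contract every maximal run $x,x+1,\dots,x+r$ in $\pi$ to one entry. The resulting permutation has length at most $b+1$, and sorting it sorts $\pi$.

Apply the procedure of Section~\ref{sec:sort}, with its constants and those of Theorem~\ref{thm:hamming} fixed so that it uses at most $(3/4+\eps/2)b$ moves when $b$ is large. Its steps are random bijections, greedy selections, grouping rows by windows, and finding monotone subsequences. All take polynomial time. If $b$ is small or the procedure fails, use Lemma~\ref{lem:basic}.
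\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We have shown that $n-\lfloor n/4\rfloor\le D(n)\le3n/4+o(n)$ for $n\ge4$, and that the reverse permutation attains the lower bound. This settles the conjecture of Dias and Meidanis in its leading term. Our error term decays slowly, and the exact equality~\eqref{eq:conj} remains open, even up to an additive constant. For unrestricted transpositions, Theorem~\ref{thm:typical} gives the typical distance, but our argument does not improve the worst-case bound of about $2n/3$ due to Eriksson et al.~\cite{eriksson}. See~\cite{silva} for recent exact computations on that problem.

\appendices
\section{Proof of Lemma~\ref{lem:random}}\label{app:random}
\begin{IEEEproof}
(a) A forest in $\Gamma$ with $s$ vertices and $c$ components can be specified by choosing a root in each component, exploring from the roots, and recording which edges are used at each vertex. The number of such forests is therefore at most
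\[
\binom Nc16^s\le(N/s)^c(16e)^s .
\]
For a fixed set of $s$ vertices, the probability that it spans at least $h$ arcs of $J$ is at most
\[
\frac{(Ks^2)^h}{h!}\Bigl(\frac KN\Bigr)^h
=\Bigl(\frac s{2N}\Bigr)^h\frac{(2K^2s)^h}{h!}
\le\Bigl(\frac s{2N}\Bigr)^he^{2K^2s}.
\]
Define $C$ by $2^C=16e^{1+2K^2}$, and take $h=c+u$ with
\[
u=\Bigl\lceil\frac{Cs}{\log(2N/s)}+3\log N\Bigr\rceil .
\]
The product of the two bounds is at most $2^{Cs}(s/2N)^u\le N^{-3}$. Sum over $s$ and $c$. With probability at least $1-1/N$, every subgraph of $\Gamma\cup J$ on $s$ vertices whose $\Gamma$-edges form a forest has at most $(s-c)+(c+u-1)$ edges. Allowing one cycle in $F$ adds at most one edge, which proves (a).

(b) Consider a cycle of length $r$ with $h\ge1$ arcs of $J$. There are at most $2^r$ choices for the positions of these arcs, and $N^h$ choices for the vertices following them. There are at most $4^r$ choices for the steps in $\Gamma$, and $(2K)^h$ choices for the directions and labels of the arcs of $J$. The arcs are all present with probability at most $(K/N)^h$. So the expected number of such cycles of length $r$ is at most $(16K^2)^r$. The sum over $r\le\log\log N$ is polylogarithmic in $N$, and Markov's inequality gives (b).

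(c) By (a) with $F$ empty, $\Gamma\cup J$ has $O(N)$ edges. Hence at most $O(N/\log\log N)$ of the trails are longer than $\log\log N$. Each remaining trail contains a cycle counted in (b), and these cycles are distinct.
\end{IEEEproof}

\end{document}
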